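\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Lt}{\widetilde{\mathcal{L}}_E}
\newcommand{\Rt}{\widetilde{\mathcal{R}}_E}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
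\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Representations of Ehresmann Semigroups\\ Without the Restriction Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, over every field, the simple, indecomposable projective and indecomposable injective modules of every finite Ehresmann semigroup whose category is EI. This removes both the right restriction hypothesis and the hypothesis on the characteristic from a theorem of Margolis and Stein. We also find the exact range of their description of the projective modules, as a necessary and sufficient condition on sandwich matrices. Margolis and Stein asked when the algebra of a finite EI-Ehresmann semigroup is isomorphic to the algebra of its category, and suggested that this might always happen. We show that the two algebras have the same Cartan matrix but need not be isomorphic. The smallest counterexample has six elements. Among the pseudovarieties of Ehresmann semigroups that contain the finite inverse semigroups, there is a largest one in which the isomorphism holds, and it is defined by one identity. For individual semigroups, we prove that the question contains the isomorphism problem for integer $3$-tensors over any field.
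\end{abstract}

\section{Introduction}

The algebra of a finite inverse semigroup is the algebra of a groupoid \cite{Steinberg2006}, and its representation theory can be read off from this fact. Ehresmann semigroups \cite{Lawson1991} generalize inverse semigroups by allowing an arbitrary category in place of the groupoid. Such a semigroup $S$ has a distinguished semilattice $E$ of idempotents, and each $a\in S$ is a morphism of a category $\Cc$, going from its least right identity $a^{\ast}\in E$ to its least left identity $a^{+}\in E$. One calls $S$ \emph{EI-Ehresmann} if all endomorphisms of $\Cc$ are invertible, and \emph{right restriction} if $ea=a(ea)^{\ast}$ for all $a\in S$ and $e\in E$.

Write $\Lt(e)$ for the set of elements with $a^{\ast}=e$ and $G_e$ for the maximal subgroup at $e$. Margolis and Stein \cite[Theorem 6.9]{MS} proved that the indecomposable projective $\kk S$-modules are the modules
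\[
\kk\Lt(e)\otimes_{\kk G_e}V\qquad(e\in E,\ V\text{ a simple }\kk G_e\text{-module}),
\]
provided that $S$ is a finite right restriction EI-Ehresmann semigroup and the orders of its subgroups are invertible in the field $\kk$. Their proof goes through Stein's isomorphism $\kk S\simeq\kk\Cc$ \cite{Stein2017,Stein2018}, which requires the restriction identity. Stein later extended the isomorphism, and the projectivity of $\kk\Lt(e)$, to certain reduced $E$-Fountain semigroups \cite{SteinI,SteinII,SteinIII}; see also Wang \cite{Wang2017}. Stein's extensions assume a generalized right ample identity, which for Ehresmann semigroups is again the right restriction identity. When $E$ is the set of all idempotents, a similar description was obtained by Margolis and Steinberg \cite[Theorem 4.7]{MSb2018} for a class of right Fountain monoids in good characteristic.

In Section~\ref{sec:basis} we work directly in $\kk S$ and compute its multiplication in a basis adapted to $\Cc$. It follows that $\kk\Lt(e)$ is projective for every finite Ehresmann semigroup. In Section~\ref{sec:EI} we prove that for every finite EI-Ehresmann semigroup and every field, the indecomposable projective modules are
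\[
\kk\Lt(e)\otimes_{\kk G_e}Q(V),
\]
where $Q(V)$ is the projective cover of $V$ (Theorem~\ref{thm:proj}). We also construct the indecomposable injective modules and the simple modules. In contrast with the right restriction case, the simple modules need not be induced Sch\"utzenberger modules. In Section~\ref{sec:criterion} we drop the EI and Ehresmann hypotheses as well. For any set $E$ of idempotents meeting every $\Lt$-class, we give a necessary and sufficient condition for this description of the projective modules to hold (Theorem~\ref{thm:criterion}). For Ehresmann semigroups in characteristic $0$ the condition is purely combinatorial.

The paper \cite{MS} closes by asking for necessary and sufficient conditions on a finite EI-Ehresmann semigroup for $\kk S\simeq\kk\Cc$, and it raises the possibility that no condition is needed. In Section~\ref{sec:iso} we give a counterexample with six elements, valid over every field, and show that there is no smaller one. Hence the results of Section~\ref{sec:EI} cannot be obtained by passing to the category algebra. We also extend Stein's isomorphism to a variety that contains both the left and the right restriction Ehresmann semigroups. This extension is optimal: a pseudovariety containing the finite inverse semigroups has the isomorphism property if and only if it lies in that variety (Theorem~\ref{thm:largest}). For an individual semigroup we give an explicit criterion when $\Cc$ is a poset. We do not give one in general, and Section~\ref{sec:tensors} shows what it would have to do: already for semigroups with eight projections and trivial subgroups, it would have to decide whether two arbitrary integer $3$-tensors are isomorphic over $\kk$ (Theorem~\ref{thm:tensor}).

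\section{Preliminaries}

\subsection{Semigroups}

All semigroups are finite, and $\kk$ is a field unless stated otherwise. We use the standard facts on Green's relations from \cite{Howie1995,Steinberg2016}, and write $\Lc(a)$ and $\Rc(a)$ for the classes of $a$.

Let $J$ be a regular $\Jc$-class, fix an idempotent $e\in J$ and put $G_J=G_e$. For $z\in eSe$ define $\overline{z}\in\kk G_J$ to be $z$ if $z\in G_e$ and $0$ otherwise. Choose one $x\in\Rc(e)$ in each $\Lc$-class of $J$ and one $y\in\Lc(e)$ in each $\Rc$-class of $J$. The matrix $(\overline{xy})_{x,y}$ is the \emph{sandwich matrix} of $J$. By the \emph{row of} an element of $J$ we mean the row indexed by its $\Lc$-class.

Let $E$ be any set of idempotents of $S$. Two elements are $\Lt$-related if they have the same right identities in $E$, and $\Rt$ is the dual relation. For $e\in E$ we have $\Lc(e)\subseteq\Lt(e)\subseteq Se$, and the complements of the first two sets in $Se$ are closed under left multiplication. This gives $\kk S$-modules
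\[
\kk\Lt(e)=\kk Se/\kk\bigl(Se\setminus\Lt(e)\bigr),\qquad
\kk\Lc(e)=\kk Se/\kk\bigl(Se\setminus\Lc(e)\bigr)
\]
and a natural epimorphism $\psi_e:\kk\Lt(e)\to\kk\Lc(e)$. The group $G_e$ acts on $\kk\Lc(e)$ by right multiplication.

\subsection{Ehresmann semigroups and categories}

Let $E$ be a subsemilattice of $S$. Suppose that every $a\in S$ has a least right identity $a^{\ast}$ and a least left identity $a^{+}$ in $E$. Then $S$ is \emph{Ehresmann}, with set of \emph{projections} $E$, if
\[
(ab)^{\ast}=(a^{\ast}b)^{\ast},\qquad(ab)^{+}=(ab^{+})^{+}\qquad(a,b\in S).
\]
We will often use that $(ab)^{\ast}\leq b^{\ast}$ and $(ab)^{+}\leq a^{+}$, and that $(ap)^{\ast}=a^{\ast}p$ and $(pa)^{+}=pa^{+}$ for $p\in E$. Varieties and pseudovarieties are taken in the signature $(\cdot,{}^{\ast},{}^{+})$.

The category $\Cc=\Cc(S)$ has object set $E$ and hom-sets
\[
\Cc(f,e)=\{a\in S\mid a^{\ast}=f,\ a^{+}=e\}.
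\]
A pair $(a,b)$ is \emph{composable} if $a^{\ast}=b^{+}$, and then its composite is $ab$. The category algebra $\kk\Cc$ has a basis $\{C(a)\mid a\in S\}$, where $C(a)C(b)$ is $C(ab)$ for a composable pair and $0$ otherwise.

The automorphism group of the object $e$ is $G_e$. It acts on the right of $\Lt(e)$ by composition, and $S$ is EI-Ehresmann precisely when $\Cc(e,e)=G_e$ for all $e\in E$. Two idempotents are $\Jc$-related if and only if they have the form $xy$ and $yx$ with $x,y$ mutually inverse. Hence two projections are isomorphic objects if and only if they are $\Jc$-related \cite[Corollary 5.5]{Stein2017}.

\subsection{Algebras and representations}

Modules are finite dimensional left modules. We use the following facts about a finite dimensional unital algebra $A$ (see \cite{Assem2006,DK}). Any two complete sets of primitive orthogonal idempotents are conjugate by a unit, after reordering. A projective module $P$ is determined by the numbers $\dim\Hom(P,M)$, where $M$ runs over the set $\Irr A$ of simple modules. The kernel of an epimorphism $U\to W$ lies in $\rad U$ if and only if $\Hom(W,M)\to\Hom(U,M)$ is bijective for every simple $M$.

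For a finite group $G$ and $V\in\Irr\kk G$, we denote the projective cover of $V$ by $Q(V)$. It is also the injective envelope of $V$, and $Q(V)=V$ if $|G|$ is invertible in $\kk$.

Assume that $\kk S$ is unital. We recall the Clifford--Munn--Ponizovskii theorem \cite[Chapter 5]{Steinberg2016}. Each simple $\kk S$-module $M$ has an \emph{apex}, that is, a regular $\Jc$-class $J$ such that $sM\neq0$ if and only if $J\subseteq S^1sS^1$. For an idempotent $e\in J$, the assignment $M\mapsto eM$ is a bijection from the simple modules with apex $J$ to $\Irr\kk G_e$. Its inverse sends $V$ to the top $V^{\sharp}$ of the induced Sch\"utzenberger module $\kk\Lc(e)\otimes_{\kk G_e}V$. We record some standard consequences.

\begin{lem}\label{lem:CMP}
Let $M$ be a simple module with apex $J$, let $e\in J$ be an idempotent and let $V=eM$.
\begin{enumerate}
\item $M=\sum_{y\in\Lc(e)}yV$, and no non-zero vector of $M$ is annihilated by all of $\Rc(e)$.
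\item Let $f\in S$ be an idempotent. Evaluation at $f$ identifies $\Hom(\kk\Lc(f),M)$ with $fM$ if $f\in J$, and with $0$ otherwise.
\item The top of $\kk\Lc(e)\otimes_{\kk G_e}Q(V)$ is $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sets $Se\setminus\Lc(e)$ and $eS\setminus\Rc(e)$ annihilate $M$. So the sum is the non-zero submodule $\kk SeM$, and the vectors annihilated by $\Rc(e)$ form the proper submodule $\{m\mid eSm=0\}$.

(2) The homomorphisms correspond to the vectors $m\in fM$ annihilated by $Sf\setminus\Lc(f)$. If $f\in J$ this is no condition. Let $f\notin J$ and $0\neq m\in fM$. By (1), $xfm\neq0$ for some $x\in\Rc(e)$. Then $xf\in J$, so $xf\in Sf\setminus\Lc(f)$.

(3) By (2), all summands of the top $T$ have apex $J$. So $eT$ is a semisimple $\kk G_e$-module with the same length as $T$. It is a quotient of $e\kk\Lc(e)\otimes_{\kk G_e}Q(V)=Q(V)$, hence it is $V$.
\end{proof}

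\section{A basis for the algebra of an Ehresmann semigroup}\label{sec:basis}

In this section $S$ is any finite Ehresmann semigroup, and $\kk$ may be any commutative unital ring. Let $\mu$ be the M\"obius function of $E$. By Solomon's theorem \cite{Solomon1967}, the elements
\[
\eta_e=\sum_{f\leq e}\mu(f,e)f\qquad(e\in E)
\]
are orthogonal idempotents and $e=\sum_{f\leq e}\eta_f$. Thus $f\eta_e=\eta_e$ if $e\leq f$, and $f\eta_e=0$ otherwise. The sum of all the $\eta_e$ is the unit of $\kk E$. Since $a=a^{+}aa^{\ast}$, it is also the unit of $\kk S$. For $a\in S$ put
\[
[a]=\eta_{a^{+}}\,a\,\eta_{a^{\ast}}.
\]

\begin{lem}\label{lem:basis}
For $s\in S$ and $p,q\in E$,
\begin{equation}\label{eq:peirce}
\eta_p\,s\,\eta_q=\begin{cases}[psq]&\text{if }psq\in\Cc(q,p),\\0&\text{otherwise.}\end{cases}
\end{equation}
The elements $[a]$ form a basis of $\kk S$, and those with $a\in\Cc(q,p)$ form a basis of $\eta_p\kk S\eta_q$.
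\end{lem}
\begin{proof}
Let $x=psq$. Then $\eta_ps\eta_q=\eta_px\eta_q$, $x^{+}\leq p$ and $x^{\ast}\leq q$. If $x^{+}<p$ then $\eta_px=\eta_px^{+}x=0$, and dually if $x^{\ast}<q$. This proves (\ref{eq:peirce}). Since $s=\sum_{p,q}\eta_ps\eta_q$, the $|S|$ elements $[a]$ span the free module $\kk S$ of rank $|S|$, so they are a basis. The last claim follows from the orthogonality of the $\eta_e$.
\end{proof}

\begin{defn}
For a composable pair $(a,b)$ let
\[
\Omega(a,b)=\{h\in E\mid h\leq a^{\ast},\ (ah)^{+}=a^{+},\ (hb)^{\ast}=b^{\ast}\}.
\]
This set always contains $a^{\ast}$.
\end{defn}

\begin{prop}\label{prop:mult}
If $a^{\ast}\neq b^{+}$ then $[a][b]=0$. If $a^{\ast}=b^{+}$ then
\begin{equation}\label{eq:mult}
[a][b]=\sum_{h\in\Omega(a,b)}\mu(h,a^{\ast})\,[ahb].
\end{equation}
\end{prop}
\begin{proof}
The first claim holds by orthogonality. If $a^{\ast}=b^{+}=f$ then
\[
[a][b]=\sum_{h\leq f}\mu(h,f)\,\eta_{a^{+}}\,ahb\,\eta_{b^{\ast}}.
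\]
For $h\leq f$ we have $(ahb)^{+}=(ahb^{+})^{+}=(ah)^{+}$ and dually $(ahb)^{\ast}=(hb)^{\ast}$. Now apply (\ref{eq:peirce}).
\end{proof}

\begin{lem}\label{lem:iso}
Let $u\in\Cc(f,e)$ be an isomorphism. Then $\eta_eu=[u]=u\eta_f$. If one member of a composable pair $(a,b)$ is an isomorphism, then $\Omega(a,b)=\{a^{\ast}\}$, and so $[a][b]=[ab]$.
\end{lem}
\begin{proof}
Let $v$ be the inverse of $u$. If $h\leq f$ and $(uh)^{+}=e$, then
\[
h=(vuh)^{+}=\bigl(v(uh)^{+}\bigr)^{+}=(ve)^{+}=f.
\]
Dually, $h\leq e$ and $(hu)^{\ast}=f$ force $h=e$. This gives the claim on $\Omega(a,b)$. By (\ref{eq:peirce}) it also shows that only the term $h=f$ survives in $\eta_eu=\sum_{h\leq f}\eta_eu\eta_h$. So $\eta_eu=[u]$, and dually $u\eta_f=[u]$.
\end{proof}

\begin{prop}\label{prop:projective}
For every $e\in E$, the map $x\mapsto x\eta_e$ is an isomorphism of $\kk S$-$\kk G_e$ bimodules $\kk\Lt(e)\to\kk S\eta_e$. In particular, $\kk\Lt(e)$ is a projective $\kk S$-module and $\kk S\simeq\bigoplus_{e\in E}\kk\Lt(e)$.
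\end{prop}
\begin{proof}
Right multiplication by $\eta_e$ maps $\kk Se$ onto $\kk S\eta_e$ and kills every $x$ with $x^{\ast}<e$. So it induces an epimorphism from $\kk\Lt(e)$. By Lemma~\ref{lem:basis} both modules are free of rank $|\Lt(e)|$ over $\kk$, so it is an isomorphism. By Lemma~\ref{lem:iso}, $\eta_e$ commutes with $G_e$.
\end{proof}

\begin{rem}
For inverse semigroups, the elements $[a]$ are the groupoid basis of \cite{Steinberg2006}, and for right restriction semigroups they are the basis used in \cite{Stein2017,Stein2018}. A related two-sided M\"obius change of basis is used by Shahzamanian \cite{Shah} to factor the determinants of semigroups with commuting idempotents.
\end{rem}

\section{Projective and simple modules of EI-Ehresmann semigroups}\label{sec:EI}

Throughout this section $S$ is a finite EI-Ehresmann semigroup and $\kk$ is an arbitrary field.

\begin{thm}\label{thm:proj}
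For every $e\in E$ and $V\in\Irr\kk G_e$, the module
\[
P(e,V)=\kk\Lt(e)\otimes_{\kk G_e}Q(V)
\]
is the projective cover of $V^{\sharp}$. Every regular $\Jc$-class contains a projection. If $e$ runs over one projection from each regular $\Jc$-class, then the modules $P(e,V)$ are all the indecomposable projective $\kk S$-modules, without repetition.
\end{thm}
\begin{proof}
Since $\Cc(e,e)=G_e$, Lemmas \ref{lem:basis} and \ref{lem:iso} show that $u\mapsto\eta_eu$ is an isomorphism of algebras $\kk G_e\to\eta_e\kk S\eta_e$. Write $Q(V)\simeq\kk G_e\pi$ with $\pi$ a primitive idempotent. Then $\eta_e\pi$ is primitive in $\eta_e\kk S\eta_e$, hence in $\kk S$. By Proposition~\ref{prop:projective}, $P(e,V)\simeq\kk S\eta_e\pi$, so it is an indecomposable projective module. It maps onto $\kk\Lc(e)\otimes_{\kk G_e}V$ and therefore onto $V^{\sharp}$.

Proposition~\ref{prop:projective} also shows that $\kk S$ is a direct sum of modules $P(e,V)$. So the apex of every simple module contains a projection. The remaining claims follow from the Clifford--Munn--Ponizovskii theorem.
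\end{proof}

The existence of a projection in each regular $\Jc$-class was proved differently in \cite[Lemma 6.12]{MS}. We turn to the simple modules. Let $\Gc$ be the groupoid of isomorphisms of $\Cc$. In the restriction case, compare the next lemma with \cite[Proposition 5.17]{Stein2017}.

\begin{lem}\label{lem:groupoid}
The elements $[a]$ with $a\notin\Gc$ span a nilpotent ideal $N$ of $\kk S$, and $\kk S/N\simeq\kk\Gc$.
\end{lem}
\begin{proof}
In an EI-category, if there are morphisms in both directions between two objects, then all these morphisms are isomorphisms. So the existence of a morphism partially orders the isomorphism classes of objects. Moreover, $N$ is the sum of the spaces $\eta_p\kk S\eta_q$ for which the class of $q$ is strictly below the class of $p$. Hence $N$ is a nilpotent ideal. The quotient is $\kk\Gc$ by Lemma~\ref{lem:iso}.
\end{proof}

\begin{thm}\label{thm:simple}
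Let $e\in E$, let $J$ be its $\Jc$-class, and let $\Ic(e)$ be the set of isomorphisms with domain $e$. For $s\in S$ and $x\in\Ic(e)$ define
\[
s\cdot x=\sum_{p}psx,
\]
summing over all $p\in E$ such that $psx$ is an isomorphism from $e$ to $p$. Then $\kk\Ic(e)$ is a $\kk S$-$\kk G_e$ bimodule, and for every $V\in\Irr\kk G_e$,
\[
V^{\sharp}\simeq\kk\Ic(e)\otimes_{\kk G_e}V,\qquad\dim V^{\sharp}=|E\cap J|\cdot\dim V.
\]
\end{thm}
\begin{proof}
The bimodule $\kk S\eta_e/N\eta_e$ has as a basis the images of the $[x]$ with $x\in\Ic(e)$. By Lemma~\ref{lem:iso},
\[
s[x]=sx\eta_e=\sum_{p\in E}\eta_p\,sx\,\eta_e,
\]
and (\ref{eq:peirce}) turns this into the stated action.

Let $W=\kk\Ic(e)\otimes_{\kk G_e}V$. For each $p\in E\cap J$ choose an isomorphism $x_p\in\Cc(e,p)$. Then $W$ is the direct sum of the spaces $\eta_pW=x_p\otimes V$, which gives its dimension. A non-zero submodule of $W$ contains a non-zero vector of some $\eta_pW$. Applying $[x_p^{-1}]$, and then the elements $[u]$ with $u\in G_e$, we see that it contains $e\otimes V$. Applying the elements $[x_q]$, we see that it equals $W$. So $W$ is simple. It is a quotient of $P(e,V)$, hence it is $V^{\sharp}$.
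\end{proof}

For right restriction semigroups the induced Sch\"utzenberger modules are simple \cite[Theorem 4.3]{MS}. We can now say exactly when this persists.

\begin{cor}
The module $\kk\Lc(e)\otimes_{\kk G_e}V$ is simple if and only if every $\Rc$-class of $J$ contains a projection.
\end{cor}
\begin{proof}
Its dimension is $\dim V$ times the number of $\Rc$-classes of $J$, and an $\Rc$-class contains at most one projection. Compare with the dimension of its top $V^{\sharp}$.
\end{proof}

For instance, the condition fails for the rectangular band in \cite[Example 3.9]{MS}, which has two $\Rc$-classes and one projection.

\begin{cor}\label{cor:cartan}
The injective envelope of $V^{\sharp}$ is $\Hom_{\kk G_e}(\kk\Rt(e),Q(V))$. The algebras $\kk S$ and $\kk\Cc$ have the same Cartan matrix.
\end{cor}
\begin{proof}
Let $D$ denote the vector space dual. The opposite semigroup is EI-Ehresmann, and $D(Q(V))$ is the projective cover of $D(V)$. By Theorem~\ref{thm:proj}, $D(Q(V))\otimes_{\kk G_e}\kk\Rt(e)$ is the projective cover of $D(V^{\sharp})$. Dualizing gives the first claim.

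Both $\kk S$ and $\kk\Cc$ have $\kk\Gc$ as a quotient by a nilpotent ideal, and we use this to identify their simple modules. A primitive idempotent $\pi\in\kk G_e$ gives primitive idempotents $\eta_e\pi\in\kk S$ and $\pi\in\kk\Cc$ with the same image in $\kk\Gc$. So they belong to the same simple module $M$. Let $\pi'\in\kk G_f$ be another primitive idempotent. The corresponding Cartan invariants are the dimensions of $\pi(\eta_e\kk S\eta_f)\pi'$ and $\pi\,\kk\Cc(f,e)\,\pi'$, divided by $\dim\End(M)$. They are equal because, by Lemma~\ref{lem:iso}, $C(a)\mapsto[a]$ is an isomorphism of $\kk G_e$-$\kk G_f$ bimodules $\kk\Cc(f,e)\to\eta_e\kk S\eta_f$.
\end{proof}

\section{When $\Lt$-modules are projective covers}\label{sec:criterion}

Every finite monoid is Ehresmann with $E=\{1\}$, so Theorem~\ref{thm:proj} needs some hypothesis. In this section we determine the exact one, in a setting where $E$ need not be a semilattice.

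Let $S$ be a finite semigroup such that $\kk S$ is unital, for example a monoid or an Ehresmann semigroup. Let $E$ be a set of idempotents that meets every $\Lt$-class. In this case $S$ is called \emph{right $E$-Fountain}. Two elements of $E$ are $\Lt$-related if and only if they are $\Lc$-related, and deleting one of them does not change $\Lt$. So we may assume that the $\Lt$-class of each $a\in S$ contains exactly one element $a^{\ast}$ of $E$.

Define a partial order on $E$ by $f\preceq e$ if $fe=f$. For $e\in E$ we have $ae=a$ if and only if $a^{\ast}\preceq e$. Therefore $Se\setminus\Lt(e)=\bigcup_{f\prec e}Sf$, and evaluation at $e$ gives
\begin{equation}\label{eq:hom}
\Hom(\kk\Lt(e),M)\simeq M^{(e)}:=\{m\in eM\mid fm=0\text{ for all }f\in E\text{ with }f\prec e\}.
\end{equation}

Consider two conditions on the sandwich matrix of a regular $\Jc$-class $J$.
\begin{itemize}
\item[(R1)] The rows of the elements of $E\cap J$ form a right invertible matrix over $\kk G_J$.
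\item[(R2)] Modulo $\rad\kk G_J$, the row of each $x\in J$ is a left $\kk G_J$-linear combination of the rows of those $f\in E\cap J$ with $f\preceq x^{\ast}$.
\end{itemize}
Let $e_0\in J$ be the idempotent used to form the matrix, and for $f\in E\cap J$ let $x_f\in\Rc(e_0)$ be the representative of $\Lc(f)$. For a simple module $M$ with apex $J$ define
\[
\rho_M:M\to(e_0M)^{E\cap J},\qquad\rho_M(m)=(x_fm)_{f\in E\cap J}.
\]

\begin{lem}\label{lem:rows}
Let $M$ range over the simple modules with apex $J$.
\begin{enumerate}
\item Condition \textup{(R1)} holds if and only if every $\rho_M$ is onto.
\item Condition \textup{(R2)} holds if and only if $M^{(e)}=0$ for every $M$ and every $e\in E\setminus J$. In this case every $\rho_M$ is one-to-one.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B=\kk G_J/\rad\kk G_J$, and let $y_i$ ($i\in I$) be the representatives indexing the columns. A matrix $X$ over $B$ with columns indexed by $I$ defines a linear map $X_V$ on $V^I$ for every $B$-module $V$. The left module $B$ is a direct sum of simple modules, and each simple module occurs. Hence $X_V$ is onto for all simple $V$ if and only if $X_B$ is onto, that is, $X$ is right invertible. Similarly, for a row $r$, we have $\ker X_V\subseteq\ker r_V$ for all simple $V$ if and only if $\ker X_B\subseteq\ker r_B$. Since $B$ is semisimple, this means that $r$ is a left combination of the rows of $X$.

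Let $V=e_0M$. By Lemma~\ref{lem:CMP}, the map $\sigma:V^I\to M$ given by $\sigma(v)=\sum y_iv_i$ is onto. For $x\in\Rc(e_0)$ we have $x\sigma(v)=\sum\overline{xy_i}\,v_i$. Right invertibility can be tested modulo the radical, so (1) follows. Since $\Lc$-related elements have the same kernel on $M$, we also see that (R2) is equivalent to the following statement, for all $M$, all $m\in M$ and all $x\in J$:
\begin{equation}\label{eq:R2}
\text{if }fm=0\text{ for all }f\in E\cap J\text{ with }f\preceq x^{\ast},\text{ then }xm=0.
\end{equation}

Assume (\ref{eq:R2}). Then $\ker\rho_M$ is annihilated by $\Rc(e_0)$, so it is $0$. Let $e\in E\setminus J$, $m\in M^{(e)}$ and $x\in\Rc(e_0)$. If $xe\notin J$ then $xem=0$. If $xe\in J$, every $f\in E\cap J$ with $f\preceq(xe)^{\ast}$ satisfies $f\prec e$, so (\ref{eq:R2}) gives $xem=0$ again. Since $xm=xem$, Lemma~\ref{lem:CMP} shows that $m=0$.

Conversely, assume that $M^{(e)}=0$ for $e\notin J$, and let $xm\neq0$. Then $x^{\ast}m\neq0$, so we can choose a minimal $f\preceq x^{\ast}$ with $fm\neq0$. For $f'\prec f$ we have $f'fm=f'm=0$. Thus $fm\in M^{(f)}$, and so $f\in J$. This proves (\ref{eq:R2}).
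\end{proof}

\begin{thm}\label{thm:criterion}
Let $S$ be a finite right $E$-Fountain semigroup and let $\kk$ be a field such that $\kk S$ is unital. The following are equivalent.
\begin{enumerate}
\item For every $e\in E$, the map $\psi_e:\kk\Lt(e)\to\kk\Lc(e)$ is a projective cover.
\item Every regular $\Jc$-class satisfies \textup{(R1)} and \textup{(R2)}.
\end{enumerate}
If $\Lt(e)G_e\subseteq\Lt(e)$ for all $e\in E$, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item For all $e\in E$ and $V\in\Irr\kk G_e$, the module $\kk\Lt(e)\otimes_{\kk G_e}Q(V)$ is indecomposable and projective.
\end{enumerate}
When \textup{(3)} holds, every indecomposable projective module has this form.
\end{thm}
\begin{proof}
If $e\in E$ lies in the apex of a simple module $M$, then every $f\prec e$ annihilates $M$, so $M^{(e)}=eM$. Compare (\ref{eq:hom}) with Lemma~\ref{lem:CMP}(2) and use Lemma~\ref{lem:rows}(2). We find that $\ker\psi_e\subseteq\rad\kk\Lt(e)$ for all $e$ if and only if (R2) holds for all $J$. So we assume (R2), and prove that (R1) holds for all $J$ if and only if all the modules $\kk\Lt(e)$ are projective.

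Let $P_e$ be the projective cover of $\kk\Lt(e)$ and let $P=\bigoplus_{e\in E}P_e$. For a simple module $M$ with apex $J$,
\[
\dim\Hom(P,M)=\sum_{e\in E}\dim M^{(e)}=|E\cap J|\cdot\dim e_0M,\qquad\dim\Hom(\kk S,M)=\dim M.
\]
Since $\rho_M$ is one-to-one, these numbers are equal exactly when $\rho_M$ is onto. Hence (R1) holds for all $J$ if and only if $P\simeq\kk S$.

If $P\simeq\kk S$, then $\sum\dim P_e=|S|=\sum|\Lt(e)|$, which forces $P_e\simeq\kk\Lt(e)$ for every $e$. Conversely, list $E$ as $e_1,e_2,\ldots$ in an order extending $\preceq$. The left ideals $\sum_{i\leq j}\kk Se_i$ filter $\kk S$ with quotients $\kk\Lt(e_j)$. If these quotients are projective, the filtration splits and $\kk S\simeq P$. This proves that (1) and (2) are equivalent.

If $G_e$ acts on $\Lt(e)$, then $\psi_e$ is a direct sum of maps $\psi_e\otimes Q(V)$, and every $V$ occurs. The target of such a map has a simple top by Lemma~\ref{lem:CMP}(3). So the map is a projective cover if and only if its source is indecomposable and projective. This proves that (1) and (3) are equivalent. The last claim follows from $\kk S\simeq\bigoplus\kk\Lt(e)$.
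\end{proof}

\begin{rem}
If $E$ meets every regular $\Lc$-class, then $\Lt$ is the relation defined by all the idempotents, and (R2) is automatic. The criterion then says that all sandwich matrices are right invertible. In good characteristic, the sufficiency of this condition is due to Margolis and Steinberg \cite[Theorem 4.7]{MSb2018}. The method of finding the tops first and then counting dimensions is theirs; see also \cite[Theorem 6.18]{MSb2012}.
\end{rem}

For Ehresmann semigroups the criterion takes a simpler form.

\begin{cor}\label{cor:ehresmann}
Let $S$ be any finite Ehresmann semigroup. The conclusion of Theorem~\ref{thm:proj} holds over $\kk$ if and only if, for every regular $\Jc$-class $J$ with chosen idempotent $e_0$,
\[
\overline{xy}-\sum_{f\in E\cap J}\overline{xfy}\ \in\ \rad\kk G_J\qquad\text{for all }x\in\Rc(e_0),\ y\in\Lc(e_0).
\]
In characteristic $0$ this says the following. If $xy\notin J$, there is no $f\in E\cap J$ with $xfy\in J$. If $xy\in J$, there is exactly one such $f$, and $xfy=xy$.
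\end{cor}
\begin{proof}
The modules $\kk\Lt(e)\simeq\kk S\eta_e$ are projective. By the preceding proof, the conclusion holds if and only if $\eta_eM=0$ whenever $M$ is simple and $e$ is outside its apex $J$. A projection $f\in J$ acts on $M$ as $\eta_f$, because smaller projections annihilate $M$. Since the $\eta_e$ sum to $1$, the condition says that $1-\sum_{f\in E\cap J}f$ annihilates $M$. By Lemma~\ref{lem:CMP}(1), this means that all the displayed elements annihilate $e_0M$. As $M$ varies, $e_0M$ runs over $\Irr\kk G_J$, which gives the first claim. In characteristic $0$ the radical vanishes and we compare coefficients.
\end{proof}

\begin{example}
Adjoin an identity to the rectangular band $\{1,2\}\times\{1,2\}$ and take $E=\{1,(1,1)\}$. This monoid is Ehresmann. It is not EI, since the idempotent $(2,2)$ lies in $\Cc(1,1)$. The identity $xfy=xy$ holds in the band, so Corollary~\ref{cor:ehresmann} applies over every field. Thus the criterion is strictly weaker than the EI property.
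\end{example}

\section{The semigroup algebra and the category algebra}\label{sec:iso}

\subsection{Taut semigroups}

Formula (\ref{eq:mult}) suggests the following class.

\begin{defn}
An Ehresmann semigroup is \emph{taut} if $\Omega(a,b)=\{a^{\ast}\}$ for every composable pair $(a,b)$.
\end{defn}

\begin{prop}
An Ehresmann semigroup is taut if and only if
\begin{equation}\label{eq:taut}
\bigl((ahb)^{+}a\bigr)^{\ast}\,\bigl(b(ahb)^{\ast}\bigr)^{+}\leq h\qquad\text{for all }a,b\in S,\ h\in E.
\end{equation}
So tautness is defined by one identity. Left restriction and right restriction Ehresmann semigroups are taut.
\end{prop}
\begin{proof}
If $(a,b)$ is composable and $h\in\Omega(a,b)$, then $(ahb)^{+}=a^{+}$ and $(ahb)^{\ast}=b^{\ast}$. So (\ref{eq:taut}) gives $a^{\ast}\leq h$, and hence it implies tautness.

Conversely, let $S$ be taut and let $a,b,h$ be arbitrary. Put
\[
x=ahb,\qquad f=(x^{+}a)^{\ast}(bx^{\ast})^{+},\qquad a_1=x^{+}af,\qquad b_1=fbx^{\ast}.
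\]
Then $a_1^{\ast}=f=b_1^{+}$, and since projections commute,
\[
a_1(hf)b_1=x^{+}a\,(x^{+}a)^{\ast}\,h\,(bx^{\ast})^{+}\,bx^{\ast}=x.
\]
Therefore $x^{+}\leq(a_1hf)^{+}\leq a_1^{+}\leq x^{+}$, and dually $(hfb_1)^{\ast}=b_1^{\ast}$. So $hf\in\Omega(a_1,b_1)$, which gives $hf=f$. This is (\ref{eq:taut}), and it becomes an identity on writing $h=c^{\ast}$.

Finally, if $S$ is right restriction and $h\in\Omega(a,b)$, then $hb=b(hb)^{\ast}=b$, so $h\geq b^{+}=a^{\ast}$. The left restriction case is dual.
\end{proof}

Lemma~\ref{lem:basis} and Proposition~\ref{prop:mult} now give the following extension of \cite[Theorem 1.5]{Stein2018} for finite semigroups.

\begin{thm}\label{thm:taut}
Let $S$ be a finite taut Ehresmann semigroup and let $\kk$ be a commutative unital ring. Then $C(a)\mapsto[a]$ is an isomorphism of algebras $\kk\Cc\to\kk S$.
\end{thm}

This accounts for \cite[Example 3.9]{MS}, which is neither left nor right restriction but has $\kk S\simeq\kk\Cc$. Its only composable pair of non-isomorphisms passes through the least projection, so it is taut.

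\subsection{A smallest counterexample}

We say that $\Cc$ \emph{is a poset} if $|\Cc(e,f)\cup\Cc(f,e)|\leq1$ for all $e,f\in E$. Such a category is EI. For a composable pair put
\[
\chi(a,b)=\sum_{h\in\Omega(a,b)}\mu(h,a^{\ast}).
\]

\begin{prop}\label{prop:poset}
Suppose that $\Cc$ is a poset. Then $\kk S\simeq\kk\Cc$ if and only if there is a function $t:S\to\kk\setminus\{0\}$ such that $\chi(a,b)\,t(a)t(b)=t(ab)$ for all composable pairs.
\end{prop}
\begin{proof}
Here (\ref{eq:mult}) reads $[a][b]=\chi(a,b)[ab]$. So $t$ has the stated property if and only if $C(a)\mapsto t(a)[a]$ is an isomorphism.

Let $\phi:\kk\Cc\to\kk S$ be any isomorphism. The $C(e)$ and the $\eta_e$ are complete sets of primitive orthogonal idempotents. After a conjugation, $\phi(C(e))=\eta_{\sigma(e)}$ for a permutation $\sigma$ of $E$. Comparing dimensions in Lemma~\ref{lem:basis} shows that $\sigma$ is an automorphism of the poset $\Cc$. It induces an automorphism of $\kk\Cc$, so we may assume that $\sigma$ is the identity. Then $\phi(C(a))$ lies in $\eta_{a^{+}}\kk S\eta_{a^{\ast}}$, which is spanned by $[a]$.
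\end{proof}

\begin{example}\label{exa:six}
Let $S=\{1,f,b,e,a,c\}$, where $1$ is an identity and the other products are as follows.
\[
\begin{array}{c|ccccc}
 & f & b & e & a & c\\\hline
f & f & b & e & a & c\\
b & a & c & e & a & c\\
e & e & c & e & a & c\\
a & a & c & e & a & c\\
c & a & c & e & a & c
\end{array}
\]
The elements $e,a,c$ are right zeros and form an ideal. So $(xy)z=x(yz)$ needs checking only for $y,z\in\{f,b\}$. These cases read $(xf)f=xf$, $(xf)b=xb$, $(xb)f=a$ and $(xb)b=c$, and they hold by the table.

Take $E=\{e<f<1\}$. Then
\[
a^{\ast}=f,\quad b^{\ast}=c^{\ast}=1,\qquad a^{+}=c^{+}=e,\quad b^{+}=f.
\]
The identity $(xy)^{\ast}=(x^{\ast}y)^{\ast}$ is clear if $y$ is $1$ or a right zero. For $y=b$ both sides are $1$. For $y=f$ both sides are $e$ if $x=e$, and $f$ otherwise. In the identity $(xy)^{+}=(xy^{+})^{+}$, both sides are $e$ if $x$ or $y$ is a right zero. The remaining non-trivial case is $y=b$, where both sides are $f$ for $x\in\{1,f\}$ and $e$ for $x=b$. So $S$ is Ehresmann, and its category is the chain
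\[
1\xrightarrow{\ b\ }f\xrightarrow{\ a\ }e,\qquad ab=c.
\]
\end{example}

\begin{thm}\label{thm:six}
For the EI-Ehresmann monoid of Example~\ref{exa:six}, the algebras $\kk S$ and $\kk\Cc$ are not isomorphic, or even Morita equivalent, over any field. Every EI-Ehresmann semigroup with at most five elements satisfies $\kk S\simeq\kk\Cc$.
\end{thm}
\begin{proof}
In the example, $(ae)^{+}=e$ and $(eb)^{\ast}=1$. So $\Omega(a,b)=\{e,f\}$ and $[a][b]=[c]-[c]=0$. By Lemma~\ref{lem:groupoid}, the radical of $\kk S$ is spanned by $[a],[b],[c]$, and so its square is zero. On the other hand, $\kk\Cc$ is the algebra of upper triangular $3\times3$ matrices, whose radical has non-zero square. The nilpotency index of the radical is a Morita invariant.

Now let $S$ be EI-Ehresmann and not taut, and choose a composable pair with $\Omega(a,b)\neq\{a^{\ast}\}$. By Lemma~\ref{lem:iso}, neither $a$ nor $b$ is an isomorphism. Since $\Cc$ is EI, the objects $a^{+}$, $a^{\ast}$ and $b^{\ast}$ are distinct. Together with $a$, $b$ and $ab$, they give six distinct elements of $S$. So Theorem~\ref{thm:taut} applies whenever $|S|\leq5$.
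\end{proof}

\subsection{Pseudovarieties}

Let $\Br_3$ be the Brandt semigroup of $3\times3$ matrix units $\epsilon_{ij}$ and $0$. As an inverse semigroup it is right restriction and EI-Ehresmann, with $\epsilon_{ij}^{+}=\epsilon_{ii}$ and $\epsilon_{ij}^{\ast}=\epsilon_{jj}$. So the next theorem applies, in particular, to every pseudovariety that contains the right restriction EI-Ehresmann semigroups studied in \cite{MS}.

\begin{thm}\label{thm:largest}
Let $\mathbf{V}$ be a pseudovariety of Ehresmann semigroups containing $\Br_3$, and let $\kk$ be a field. The following are equivalent.
\begin{enumerate}
\item Every member of $\mathbf{V}$ satisfies \textup{(\ref{eq:taut})}.
\item $\kk S\simeq\kk\Cc(S)$ for every $S\in\mathbf{V}$.
\item $\kk S\simeq\kk\Cc(S)$ for every EI-Ehresmann $S\in\mathbf{V}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:taut}, it remains to show that (3) implies (1). Suppose that $S\in\mathbf{V}$ is not taut. Choose $a\in\Cc(f,e)$, $b\in\Cc(g,f)$ and $h\in\Omega(a,b)$ with $h<f$. Consider the array of subsets
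\[
(U_{ij})=\begin{pmatrix}\{e\}&\{a,ah\}&\{ab,ahb\}\\ \varnothing&\{f,h\}&\{b,hb\}\\ \varnothing&\varnothing&\{g\}\end{pmatrix}.
\]
We have $U_{ij}U_{jl}\subseteq U_{il}$. Since $h\in\Omega(a,b)$, every $x\in U_{ij}$ has $x^{+}\in U_{ii}$ and $x^{\ast}\in U_{jj}$. Therefore
\[
U=(S\times\{0\})\cup\bigcup_{i,j}\bigl(U_{ij}\times\{\epsilon_{ij}\}\bigr)
\]
is a $(2,1,1)$-subalgebra of $S\times\Br_3$.

Collapse $S\times\{0\}$ to one point and $U_{13}\times\{\epsilon_{13}\}$ to another. This is a congruence. Indeed, the first set is an ideal closed under both unary operations. The elements of the second set have a common domain and a common range, and multiplication by an element of $U$ either fixes them all or sends them all into the first set.

The quotient $T$ belongs to $\mathbf{V}$. Name its non-zero elements by their first coordinates, keeping different positions of the array distinct. Then $\Cc(T)$ is a poset: it consists of an isolated object $0$ and a commutative square from $g$ to $e$ through $f$ and $h$. In $T$ the projection $f$ covers $h$ and $\Omega(a,b)=\{f,h\}$, so $\chi(a,b)=0$. By Proposition~\ref{prop:poset}, $T$ violates (3).
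\end{proof}

\section{The isomorphism problem for individual semigroups}\label{sec:tensors}

An \emph{integer tensor} of format $(r,m,n)$ is a tuple $t=(t_1,\ldots,t_r)$ of integer $m\times n$ matrices. Two tensors $t,t'$ of this format are \emph{isomorphic over $\kk$} if an element of $\GL_m(\kk)\times\GL_n(\kk)$ carries the span of the $t_\nu$ in $\kk^m\otimes\kk^n$ onto the span of the $t'_\nu$. Equivalently, they lie in one orbit of $\GL_r(\kk)\times\GL_m(\kk)\times\GL_n(\kk)$.

Fix $t$ and $t'$, and fix $\ell\geq2$ that is at least twice the sum of the absolute values of the entries of each $t_\nu$ and each $t'_\nu$. We encode each tensor in a category. Then we build a semigroup whose category encodes $t$ and whose algebra encodes $t'$.

\paragraph{The categories}
For a finite set $A$, let $\varepsilon:\kk A\to\kk$ be the sum of coefficients and let $A^{\circ}=\ker\varepsilon$. Functions between sets are extended linearly.

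Let $X=\{x_0,\ldots,x_m\}$, $Y=\{y_0,\ldots,y_n\}$ and $Z=X\times Y$, so that $\kk Z=\kk X\otimes\kk Y$. Identify $t_\nu$ with
\[
\sum_{i,j\geq1}t_\nu(i,j)\,(x_i-x_0)\otimes(y_j-y_0),
\]
and likewise $t'_\nu$. Let $R,R'\subseteq X^{\circ}\otimes Y^{\circ}$ be the spans of the $t_\nu$ and of the $t'_\nu$. After adding cancelling pairs, each $t_\nu$ and each $t'_\nu$ is, in $\mathbb{Z}Z$, a sum of $\ell$ elements of $Z$ minus a sum of $\ell$ elements of $Z$.

Take a bipartite graph with vertex classes $W_1,W_2$ that is the disjoint union of $r$ cycles of length $2\ell$ and two stars with $|Z|$ edges each. One star has its centre in $W_1$ and the other in $W_2$. Let $\Gamma$ be the set of edges, and let $\alpha_i:\Gamma\to W_i$ give the endpoints. Both maps $\alpha_i$ are onto. Put
\[
K_i=\ker(\alpha_i:\kk\Gamma\to\kk W_i),\qquad K=K_1\cap K_2.
\]
An element of $K$ vanishes on the stars and has opposite coefficients on adjacent edges of a cycle. So $K$ has a basis $\kappa_1,\ldots,\kappa_r$, where $\kappa_\nu$ is the alternating sum of the edges of the $\nu$-th cycle. Choose functions $\beta,\beta':\Gamma\to Z$, independent of $\kk$, that map each star bijectively onto $Z$ and satisfy $\beta(\kappa_\nu)=t_\nu$ and $\beta'(\kappa_\nu)=t'_\nu$. Then
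\[
\beta(K)=R,\qquad\beta'(K)=R'.
\]

Let $W=W_1\sqcup W_2\sqcup\{\infty\}$, and let $Z^{(j)}=\{z^{(j)}\mid z\in Z\}$ be a copy of $Z$ for $j=1,2$. The category $\Dc=\Dc_\beta$ has eight objects $0,g,d,f,h_1,h_2,e,e'$. Its non-identity morphisms are
\[
\begin{array}{lll}
\Dc(g,d)=Y, & \Dc(d,e)=X, & \\
\Dc(g,f)=\Gamma, & \Dc(f,e)=\{b\}, & \Dc(f,e')=\{a_1,a_2\},\\
\Dc(g,h_j)=Z^{(j)}, & \Dc(h_j,e)=\{b_j\}, & \Dc(h_j,e')=\{c_j\},\\
 & \Dc(g,e)=Z, & \Dc(g,e')=W.
\end{array}
\]
For $x\in X$, $y\in Y$, $\gamma\in\Gamma$ and $z\in Z$, the compositions are
\begin{equation}\label{eq:comp}
x\circ y=(x,y),\quad b\circ\gamma=\beta(\gamma),\quad a_i\circ\gamma=\alpha_i(\gamma),\quad b_j\circ z^{(j)}=z,\quad c_j\circ z^{(j)}=\infty.
\end{equation}
There is no composable triple of non-identity morphisms, so this is a category. Its only endomorphisms are identities. Define $\Dc_{\beta'}$ in the same way.

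\begin{lem}\label{lem:encode}
The algebras $\kk\Dc_\beta$ and $\kk\Dc_{\beta'}$ are isomorphic if and only if $t$ and $t'$ are isomorphic over $\kk$.
\end{lem}
\begin{proof}
Let $\phi:\kk\Dc_\beta\to\kk\Dc_{\beta'}$ be an isomorphism. After a conjugation it permutes the identity morphisms, and the permutation preserves the sizes of hom-sets. The object $g$ has morphisms to six other objects, $d$ to one, each of $f,h_1,h_2$ to two, and the rest to none. So $g$ and $d$ are fixed, and then so are $e$ and $e'$. Also $f$ is fixed, because it has two morphisms to $e'$ while each $h_j$ has one.

Hence $\phi$ restricts to automorphisms $\lambda$ of $\kk X$ and $\rho$ of $\kk Y$, and it acts on $\kk Z$ as $\lambda\otimes\rho$. It preserves $\kk b$. It also preserves $K$, which is the subspace of $\kk\Gamma$ annihilated by $\kk\Dc(f,e')$. Therefore $(\lambda\otimes\rho)R=R'$.

Let $X_R$ be the least subspace of $\kk X$ with $R\subseteq X_R\otimes\kk Y$. Then $\lambda X_R=X_{R'}$, and both spaces lie in $X^{\circ}$. So the restriction of $\lambda$ to $X_R$ extends to an automorphism of $X^{\circ}$. Treating $\rho$ in the same way, we obtain an element of $\GL(X^{\circ})\times\GL(Y^{\circ})$ carrying $R$ onto $R'$.

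Conversely, let $(\lambda,\rho)$ be such an element. Extend $\lambda$ and $\rho$ by fixing $x_0$ and $y_0$, and put $\tau=\lambda\otimes\rho$. Then $\tau R=R'$ and $\varepsilon\tau=\varepsilon$. We claim that there is an automorphism $\theta$ of $\kk\Gamma$ such that
\[
\theta K_1=K_1,\qquad\theta K_2=K_2,\qquad\beta'\theta=\tau\beta.
\]
The differences of edges of the star centred in $W_i$ span a subspace of $K_i$ that meets $K$ trivially. Extend it to a complement $U_i$ of $K$ in $K_i$, and choose $U_3$ with
\[
\kk\Gamma=K\oplus U_1\oplus U_2\oplus U_3.
\]
Both $\tau\beta$ and $\beta'$ map $K$ onto $R'$. Both map $U_1$ and $U_2$ onto $Z^{\circ}$, because $K_i\subseteq\Gamma^{\circ}$ and $\beta,\beta'$ are bijective on the stars. Two linear maps on a finite dimensional space that have the same image differ by an automorphism of that space. This defines $\theta$ on $K$, $U_1$ and $U_2$. Since $\varepsilon\tau\beta=\varepsilon\beta'$, the map $\tau\beta-\beta'$ takes values in $Z^{\circ}=\beta'(U_1)$. So on $U_3$ it equals $\beta'\delta$ for some linear map $\delta:U_3\to U_1$. Setting $\theta(u)=u+\delta(u)$ on $U_3$ proves the claim.

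Since $\kk W_i\simeq\kk\Gamma/K_i$, there are automorphisms $\theta_i$ of $\kk W_i$ with $\theta_i\alpha_i=\alpha_i\theta$. Define $\phi$ to be $\lambda$ on $\kk X$, $\rho$ on $\kk Y$, $\tau$ on $\kk Z$ and on its two copies, $\theta$ on $\kk\Gamma$, and $\theta_i$ on $\kk W_i$. Let it fix all the other morphisms. The five products in (\ref{eq:comp}) are preserved because, respectively, $\tau=\lambda\otimes\rho$, $\tau\beta=\beta'\theta$, $\theta_i\alpha_i=\alpha_i\theta$, the same map $\tau$ is used on all copies of $\kk Z$, and $\varepsilon\tau=\varepsilon$. So $\phi$ is an isomorphism.
\end{proof}

\paragraph{The semigroup}
Order the eight objects so that $0$ is least and $h_1,h_2<f$, with no other strict relations. This is a semilattice $E$. We identify objects with identity morphisms, and write $u^{\ast}$ and $u^{+}$ for the domain and range of a morphism $u$ of $\Dc_\beta$.

For $p\leq u^{\ast}$ we define a morphism $u|p$ with domain $p$, and for $p\leq u^{+}$ a morphism $p|u$ with range $p$. Put $u|u^{\ast}=u=u^{+}|u$ and $u|0=0=0|u$. The remaining cases are
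\[
f|h_j=h_j|f=h_j,\quad b|h_j=b_j,\quad a_i|h_j=c_j,\quad h_1|\gamma=\beta(\gamma)^{(1)},\quad h_2|\gamma=\beta'(\gamma)^{(2)}.
\]
Let $S(t,t')$ be the set of morphisms of $\Dc_\beta$ with the product
\[
uv=(u|p)\circ(p|v),\qquad\text{where }p=u^{\ast}\wedge v^{+}.
\]

\begin{lem}\label{lem:twist}
The set $S=S(t,t')$ is an Ehresmann semigroup with $\Cc(S)=\Dc_\beta$, and $\kk S\simeq\kk\Dc_{\beta'}$.
\end{lem}
\begin{proof}
The element $0$ is a zero. Let $q\in\{g,e,e'\}$. Left (right) multiplication by $q$ fixes the morphisms with range (domain) $q$ and sends the others to $0$. If $uv\neq0$, then $(uv)^{+}=q$ if and only if $u^{+}=q$, and dually for domains; also $u^{\ast}=q$ if and only if $v^{+}=q$. Hence $(uv)w=u(vw)$ whenever one of the factors is $q$.

Among the other elements, a product $uv$ can be non-zero only if $u^{\ast}$ and $v^{+}$ both lie in $F=\{d,f,h_1,h_2\}$. So for the remaining triples, both bracketings are $0$ unless $v\in F$. If $v\in F$, both equal $(u|p)\circ(p|w)$ with $p=u^{\ast}\wedge v\wedge w^{+}$. Thus $S$ is a semigroup, with $E$ as a subsemilattice.

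For $q\in E$ we have $uq=u|(u^{\ast}\wedge q)$, so $u^{\ast}$ is the least right identity of $u$ in $E$. With $p=u^{\ast}\wedge v^{+}$, the elements $uv$ and $u^{\ast}v=p|v$ have the same domain. These facts and their duals show that $S$ is Ehresmann with category $\Dc_\beta$.

The projection $0$ lies in $\Omega(u,v)$ only for $u=v=0$. So by Lemma~\ref{lem:iso}, the only composable pairs with $\Omega(u,v)\neq\{u^{\ast}\}$ are $(b,\gamma)$ and $(a_i,\gamma)$ with $\gamma\in\Gamma$. For these pairs $\Omega=\{f,h_1,h_2\}$, and $\mu(h_j,f)=-1$. By (\ref{eq:mult}),
\[
[b][\gamma]=[\beta(\gamma)]-[\beta(\gamma)]-[\beta'(\gamma)]=-[\beta'(\gamma)],\qquad
[a_i][\gamma]=[\alpha_i(\gamma)]-2[\infty].
\]
Therefore an isomorphism $\kk\Dc_{\beta'}\to\kk S$ is given by $b\mapsto-[b]$, by $w\mapsto[w]-2[\infty]$ for $w\in W_1\cup W_2$, and by $u\mapsto[u]$ for all the other morphisms.
\end{proof}

\begin{thm}\label{thm:tensor}
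Let $t,t'$ be integer tensors of format $(r,m,n)$. Then $S=S(t,t')$ is an EI-Ehresmann semigroup with eight projections, trivial subgroups and $O(mn+r\ell)$ elements. For every field $\kk$,
\[
\kk S\simeq\kk\Cc(S)\iff t\text{ and }t'\text{ are isomorphic over }\kk.
\]
\end{thm}
\begin{proof}
Every element outside $E$ squares to $0$, so the subgroups are trivial. The size is read off from the list of morphisms. The rest follows from Lemmas \ref{lem:encode} and \ref{lem:twist}.
\end{proof}

In particular, the answer can depend on the field, and not only on its characteristic.

\begin{cor}
Let $\Pi$ be a finite set of primes. There is a finite EI-Ehresmann semigroup for which $\kk S\simeq\kk\Cc$ holds exactly when the characteristic of $\kk$ lies in $\Pi$, and one for which it holds exactly when the characteristic does not lie in $\Pi$. There is also one for which it holds over $\mathbb{C}$ but not over $\mathbb{R}$.
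\end{cor}
\begin{proof}
In format $(1,1,1)$, let $t$ be the product of the primes in $\Pi$, and let $t'$ be $0$ or $1$ respectively. For the last claim take
\[
t=\left(\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}0&-1\\1&0\end{pmatrix}\right),\qquad
t'=\left(\begin{pmatrix}1&0\\0&0\end{pmatrix},\begin{pmatrix}0&0\\0&1\end{pmatrix}\right).
\]
Over $\mathbb{C}$ the span of $t$ is conjugate to the space of diagonal matrices. Over $\mathbb{R}$ all its non-zero elements are invertible.
\end{proof}

\begin{cor}
Fix a prime $p$. Deciding whether $\mathbb{F}_pS\simeq\mathbb{F}_p\Cc(S)$, for an EI-Ehresmann semigroup given by its operation tables, is polynomial-time equivalent to deciding isomorphism of $3$-tensors over $\mathbb{F}_p$.
\end{cor}
\begin{proof}
Lift the entries of two tensors to $\{0,\ldots,p-1\}$. We can take $\ell=2pmn$, so $S(t,t')$ is constructed in polynomial time. In the other direction, isomorphism of algebras given by structure constants reduces in polynomial time to isomorphism of $3$-tensors \cite{FGS,GQ}.
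\end{proof}

The proof of Theorem~\ref{thm:largest} uses $\Br_3$ to separate the three objects of a composable pair. We do not know whether its conditions (1) and (2) remain equivalent for pseudovarieties that do not contain $\Br_3$.

\end{document}
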